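\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{dsfont}

\newcommand{\NN}{\mathds{N}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\One}{\mathds{1}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compactness and annihilating pairs of radial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghobber and Jaming asked whether two radial subsets of $\RR^d$ whose profiles have finite length form a strongly annihilating pair for the Fourier transform. We show that the answer is no for every $d\ge2$, and we find the exact threshold: finite length with respect to the weights $(1+r)^\alpha$ and $(1+r)^\beta$ suffices if and only if $\frac1{1+\alpha}+\frac1{1+\beta}\le\frac32$.

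The positive part rests on a general extension of the Amrein--Berthier theorem: a pair of sets is strongly annihilating whenever its concentration operator is compact. An essential norm below one does not suffice. In fact, there is a function that is determined, up to a scalar, by its support and its spectrum.
\end{abstract}

\maketitle

\section*{Introduction}

A nonzero function and its Fourier transform cannot both live on sets of finite measure. This is due to Benedicks \cite{Ben} and to Amrein and Berthier \cite{AB}. More precisely, for $S,\Sigma\subset\RR^d$ of finite measure there is a constant $C$ with
\begin{equation}\label{eq:strong}
 \|f\|\le C\big(\|f\|_{L^2(S^c)}+\|\hat f\|_{L^2(\Sigma^c)}\big),\qquad f\in L^2(\RR^d).
\end{equation}
See \cite{Naz,Jam} for the size of $C$ and \cite{HJ} for background. Pairs satisfying \eqref{eq:strong} are called strongly annihilating. Much less is known when both sets have infinite measure. The best known examples are the thin sets of Shubin, Vakilian and Wolff \cite{SVW}, which have recently been studied again in \cite{Sam,WW}.

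Ghobber and Jaming \cite{GJ11} considered another natural class, the radial sets
\[ S=\{x : |x|\in A\},\qquad \Sigma=\{\xi : |\xi|\in B\}, \]
where $A,B\subset(0,\infty)$ have finite \emph{one-dimensional} measure. They proved that no nonzero function has support in $S$ and spectrum in $\Sigma$, and left open whether \eqref{eq:strong} holds. Our goal is to settle this question.

The main results are Theorems \ref{thm:compact} and \ref{thm:radial}. The first applies to arbitrary sets: if $\One_S(x)\One_\Sigma(D)$ is compact, then \eqref{eq:strong} holds. The second shows that the answer to the question is negative for all $d\ge2$, and says exactly which power weights restore \eqref{eq:strong}. For equal weights the critical one is $r^{1/3}$, in every dimension. By comparison, the Amrein--Berthier theorem requires the weight $r^{d-1}$. The exponent $1/3$ comes from the turning point of Bessel functions of large order.

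In Section \ref{sec:beyond} we ask whether less than compactness will do. For thin sets it does, and this lets us adjoin arbitrary bounded sets to those of \cite{SVW}. In general it does not: moving one short interval in each of two periodic sets can produce a pair that carries exactly one function, up to scalars. In Section \ref{sec:spec} we show that our threshold is also sharp for discreteness of the spectrum of radial operators $G(|D|)+V(|x|)$.

\section{Compact pairs annihilate}

We use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$ and write $D=-i\nabla$. All sets are measurable. We put
\[ P_S=\One_S(x),\qquad Q_\Sigma=\One_\Sigma(D),\qquad \calN(S,\Sigma)=\Ran P_S\cap\Ran Q_\Sigma . \]

\begin{definition}
The pair $(S,\Sigma)$ is \emph{weakly annihilating} if $\calN(S,\Sigma)=\{0\}$, and \emph{strongly annihilating} if \eqref{eq:strong} holds for some $C$.
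\end{definition}

The following facts are standard, see \cite{HJ}.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[(1)]
\item $(S,\Sigma)$ is strongly annihilating if and only if $\|P_SQ_\Sigma\|<1$.
\item If $P_SQ_\Sigma$ is compact, then $\calN(S,\Sigma)$ is finite dimensional, and it is nonzero if $\|P_SQ_\Sigma\|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The inequality $\|f\|\le\|P_SQ_\Sigma f\|+\|P_{S^c}f\|+\|Q_{\Sigma^c}f\|$ gives one direction. Conversely, \eqref{eq:strong} yields $\|P_Sf\|^2\le(1-C^{-2})\|f\|^2$ for $f\in\Ran Q_\Sigma$.

(2) The compact operator $P_SQ_\Sigma$ is the identity on $\calN(S,\Sigma)$. If it has norm one, then $Q_\Sigma P_SQ_\Sigma f=f$ for some $f\neq0$. Hence $Q_\Sigma f=f$ and $\|P_Sf\|=\|f\|$, so $f\in\calN(S,\Sigma)$.
\end{proof}

Thus a compact, weakly annihilating pair is strongly annihilating. It turns out that the second hypothesis is automatic.

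\begin{theorem}\label{thm:compact}
Let $S,\Sigma\subset\RR^d$. If $P_SQ_\Sigma$ is compact, then $(S,\Sigma)$ is strongly annihilating.
\end{theorem}

\begin{proof}
Let $K=P_SQ_\Sigma$ and $T_af=f(\cdot-a)$. Since $T_a$ commutes with $Q_\Sigma$, we have $P_{S+a}Q_\Sigma=T_aKT_{-a}$. As $K$ is compact, this operator tends to $K$ in norm as $a\to0$. Since $P_{S^c}K=0$,
\[ \|P_{(S+a)\setminus S}\,Q_\Sigma\|=\|P_{S^c}(T_aKT_{-a}-K)\|\longrightarrow0\qquad(a\to0). \]
Choose distinct $a_1,a_2,\dots$ such that this norm is at most $2^{-k}$ for $a=a_k$. The set $S'=S\cup\bigcup_k(S+a_k)$ is the disjoint union of $S$ and of sets $E_k\subset(S+a_k)\setminus S$. Each operator $P_{E_k}Q_\Sigma=P_{E_k}T_{a_k}KT_{-a_k}$ is compact and has norm at most $2^{-k}$. Therefore
\[ P_{S'}Q_\Sigma=K+\sum_kP_{E_k}Q_\Sigma \]
is compact, and $\calN(S',\Sigma)$ is finite dimensional.

Let $f\in\calN(S,\Sigma)$. All $T_{a_k}f$ lie in $\calN(S',\Sigma)$, so there is a nontrivial finite relation $\sum c_kT_{a_k}f=0$. This means $\big(\sum c_ke^{-ia_k\cdot\xi}\big)\hat f(\xi)=0$ a.e. The first factor is a nonzero real analytic function, so $f=0$. Now apply Proposition \ref{prop:basic}.
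\end{proof}

\begin{remark}
The idea of adjoining infinitely many translates is that of Amrein and Berthier \cite{AB}. They keep the measure of $S'$ finite. Here $(S+a)\setminus S$ may have infinite measure for every $a\ne0$, and we control an operator norm instead. The proof gives no bound for the constant in \eqref{eq:strong}.
\end{remark}

\section{Radial sets}

In this section $d\ge2$. For $A\subset(0,\infty)$ and $\alpha\ge0$ put
\[ A_d=\{x\in\RR^d : |x|\in A\},\qquad |A|_\alpha=\int_A(1+r)^\alpha\,dr . \]

\begin{theorem}\label{thm:radial}
Let $d\ge2$ and $\alpha,\beta\ge0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dfrac1{1+\alpha}+\dfrac1{1+\beta}\le\dfrac32$.
\item $P_{A_d}Q_{B_d}$ is compact whenever $|A|_\alpha,|B|_\beta<\infty$.
\item $(A_d,B_d)$ is strongly annihilating whenever $|A|_\alpha,|B|_\beta<\infty$.
\end{enumerate}
If (i) fails, there are unions of intervals $A,B$ with $|A|_\alpha,|B|_\beta$ arbitrarily small, and an orthonormal sequence $(f_j)$, such that
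\begin{equation}\label{eq:seq}
 P_{A_d}f_j=f_j,\qquad \|f_j-Q_{B_d}f_j\|\to0 .
\end{equation}
For $\alpha=\beta$ one can take $A=B$.
\end{theorem}

The case $\alpha=\beta=0$ answers the question from \cite{GJ11}.

\begin{corollary}\label{cor:GJ}
For every $d\ge2$ there is a set $A\subset(0,\infty)$ of arbitrarily small Lebesgue measure such that $(A_d,A_d)$ is not strongly annihilating.
\end{corollary}

For the proof we separate variables, see \cite[Ch.~IV]{SW}. The Hankel transform
\[ H_\nu g(s)=\int_0^\infty\sqrt{rs}\,J_\nu(rs)\,g(r)\,dr \]
is unitary and selfadjoint on $L^2(0,\infty)$. Let $Y$ be a spherical harmonic of degree $k$ and $\nu=k+\frac d2-1$. Then
\begin{equation}\label{eq:sep}
 f(r\omega)=r^{-\frac{d-1}2}g(r)Y(\omega)\quad\Longrightarrow\quad \hat f(s\omega)=i^{-k}s^{-\frac{d-1}2}H_\nu g(s)\,Y(\omega).
\end{equation}
Hence, up to unitary factors, $P_{A_d}Q_{B_d}$ is the direct sum of the operators $\One_AH_\nu\One_B$, each occurring with finite multiplicity.

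We need two facts about large $\nu$. The first is a classical type of estimate, and we include the short proof.

\begin{proposition}\label{prop:bessel}
There is a constant $C_0$ such that for all $\nu\ge1$ and $t>0$
\[ tJ_\nu(t)^2\le C_0\big(1+w_\nu(t)\big),\qquad w_\nu(t):=\One_{[\nu/2,2\nu]}(t)\min\big\{\nu^{1/3},|t/\nu-1|^{-1/2}\big\}. \]
Moreover, $J_\nu(t)\to0$ as $\nu\to\infty$ for fixed $t$.
\end{proposition}

\begin{proof}
With $\phi(\theta)=t\sin\theta-\nu\theta$, Schl\"afli's formula \cite[\S6.2]{Wat} reads
\[ J_\nu(t)=\frac1\pi\int_0^\pi\cos\phi(\theta)\,d\theta-\frac{\sin\nu\pi}\pi\int_0^\infty e^{-t\sinh s-\nu s}\,ds . \]
The last integral is at most $(t+\nu)^{-1}$. Since $\phi'$ is monotone, van der Corput's lemma \cite[Ch.~VIII]{St} bounds $|\int_Ie^{i\phi}|$ by $C(\min_I|\phi'|)^{-1}$ and by $C(\min_I|\phi''|)^{-1/2}$ on every interval $I\subset[0,\pi]$.

For $t\le\nu/2$ we have $|\phi'|\ge\nu/2$, so $|J_\nu(t)|\le C/\nu$. This settles that range and the last assertion.

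Let $t\ge\nu/2$ and $\delta=|1-\nu/t|\le1$. For $0<\theta_0\le\pi/2$ we have $|\phi''|\ge t\theta_0/2$ on $[\theta_0,2\pi/3]$ and $|\phi'|\ge t/2$ on $[2\pi/3,\pi]$. Thus
\[ |J_\nu(t)|\le\Big|\int_0^{\theta_0}e^{i\phi}\,d\theta\Big|+C(t\theta_0)^{-1/2}. \]
If $t\delta^{3/2}\le1$, take $\theta_0=t^{-1/3}$ to get $tJ_\nu(t)^2\le Ct^{1/3}$. Otherwise take $\theta_0=\sqrt\delta$. Then $|\phi'|\ge t\delta/2$ on $[0,\theta_0]$ and $(t\delta)^{-1}\le(t\sqrt\delta)^{-1/2}$, so $tJ_\nu(t)^2\le C\delta^{-1/2}$. In both cases
\[ tJ_\nu(t)^2\le C\min\{t^{1/3},\delta^{-1/2}\}. \]
Finally, $\delta\ge\frac12|t/\nu-1|$ for $t\le2\nu$, and $\delta\ge\frac12$ for $t\ge2\nu$.
\end{proof}

The second fact says that $H_\nu$ maps certain very narrow bumps almost exactly to equally narrow bumps. It reflects the familiar Airy behaviour of $J_\nu(t)$ near $t=\nu$.

\begin{proposition}\label{prop:bump}
There are a constant $C$ and numbers $\lambda_\nu>0$ with $\lambda_\nu/\nu\to1$ such that the following holds. For $\nu\ge1$ and $h,R,R'>0$ with $RR'=\lambda_\nu$, there are unit vectors $g$ and $\tilde g$, supported in $[Re^{-h},Re^h]$ and $[R'e^{-h},R'e^h]$ respectively, with
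\[ \|H_\nu g-\tilde g\|\le C\nu^{-2}h^{-3}. \]
\end{proposition}

\begin{proof}
The map $g\mapsto g^\flat$, $g^\flat(u)=e^{u/2}g(e^u)$, is unitary from $L^2(0,\infty)$ onto $L^2(\RR)$. With $z=(\nu+1)/2\ge1$ we have the well-known formula
\begin{equation}\label{eq:mellin}
 \widehat{(H_\nu g)^\flat}(\tau)=e^{-i\varphi(\tau)}\,\widehat{g^\flat}(-\tau),\qquad e^{-i\varphi(\tau)}=2^{-i\tau}\frac{\Gamma(z-i\tau/2)}{\Gamma(z+i\tau/2)} .
\end{equation}
Indeed, $g_0(r)=r^{\nu+1/2}e^{-r^2/2}$ is fixed by $H_\nu$, and the Fourier transform of $g_0^\flat$ is a multiple of $2^{-i\tau/2}\Gamma(z-i\tau/2)$. So \eqref{eq:mellin} holds for $g_0$. It then holds for the dilates of $g_0$, because $H_\nu$ turns a dilation into its inverse. These dilates span a dense subspace, since $\Gamma$ has no zeros.

We take $\varphi$ real, smooth and odd. Then $\varphi'(\tau)=\log2+\operatorname{Re}\psi(z+i\tau/2)$ with $\psi=\Gamma'/\Gamma$, and
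\[ |\varphi'''(\tau)|\le\tfrac14|\psi''(z+i\tau/2)|\le\tfrac12\sum_{k\ge0}(z+k)^{-3}\le3\nu^{-2}. \]
Put $\lambda_\nu=e^{\varphi'(0)}=2e^{\psi(z)}$. Then $\lambda_\nu/\nu\to1$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
 |\varphi(\tau)-\tau\log\lambda_\nu|\le\tfrac12\nu^{-2}|\tau|^3 .
\end{equation}
Fix $\chi\in C_c^\infty(-1,1)$ with $\|\chi\|=1$, and define
\[ g^\flat(u)=h^{-1/2}\chi\Big(\frac{u-\log R}h\Big),\qquad \tilde g^\flat(u)=g^\flat(\log\lambda_\nu-u). \]
The supports are as claimed. The Fourier transform of $\tilde g^\flat$ is $e^{-i\tau\log\lambda_\nu}\widehat{g^\flat}(-\tau)$. By \eqref{eq:mellin}, \eqref{eq:taylor} and Plancherel's theorem, $\|H_\nu g-\tilde g\|\le\frac12\nu^{-2}h^{-3}\|\chi'''\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
(i) $\Rightarrow$ (ii): For fixed $\nu\ge0$ the function $tJ_\nu(t)^2$ is bounded, so $\One_AH_\nu\One_B$ is a Hilbert--Schmidt operator. We show that
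\begin{equation}\label{eq:HS}
 \|\One_AH_\nu\One_B\|_{HS}^2=\int_A\int_Brs\,J_\nu(rs)^2\,ds\,dr\longrightarrow0\qquad(\nu\to\infty).
\end{equation}
The direct sum is then a norm limit of Hilbert--Schmidt operators, hence compact.

By Proposition \ref{prop:bessel} the integrand is at most $\min\{rsJ_\nu(rs)^2,C_0\}+C_0w_\nu(rs)$. The integral of the first term tends to zero by dominated convergence, as $A\times B$ has finite measure.

For the second term we may decrease $\alpha$ and $\beta$ until equality holds in (i). By symmetry we may assume $\alpha\le\beta$. Then $0\le3\alpha\le1$, and $\gamma=(1+3\alpha)/2$ satisfies $\gamma(1+\beta)=1+\alpha$. Fix $r$, and put $\rho=\nu/r$ and $m=\rho^{-1}|B\cap[\rho/2,2\rho]|$. The integral of $|\sigma-1|^{-1/2}$ over a set of measure $m$ is at most $4\sqrt m$. Substituting $s=\rho\sigma$, we get
\begin{align*}
 \int_Bw_\nu(rs)\,ds&\le4\rho\min\{\nu^{1/3}m,\sqrt m\}\le4\rho\,(\nu^{1/3}m)^{3\alpha}(\sqrt m)^{1-3\alpha}\\
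 &=4r^\alpha\rho^{1+\alpha}m^\gamma=4r^\alpha\,b(\nu/r)^\gamma ,
\end{align*}
where
\[ b(\rho):=\rho^\beta\,|B\cap[\rho/2,2\rho]|\le2^\beta\int_{B\cap[\rho/2,\infty)}s^\beta\,ds . \]
The function $b$ is bounded and tends to zero at infinity. Since $r^\alpha$ is integrable over $A$, dominated convergence gives \eqref{eq:HS}.

(ii) $\Rightarrow$ (iii): This is Theorem \ref{thm:compact}.

Now assume that (i) fails. We construct $A$, $B$ and $(f_j)$ as in \eqref{eq:seq}, which also proves (iii) $\Rightarrow$ (i). For $\theta=(1+\beta)/(2+\alpha+\beta)$ we have
\[ \kappa_0:=\theta(1+\alpha)=(1-\theta)(1+\beta)=\Big(\frac1{1+\alpha}+\frac1{1+\beta}\Big)^{-1}<\frac23 . \]
Fix $\kappa\in(\kappa_0,\frac23)$. For $\nu=k+\frac d2-1$ with $k\ge1$, apply Proposition \ref{prop:bump} with
\[ h=\nu^{-\kappa},\qquad R=\lambda_\nu^\theta,\qquad R'=\lambda_\nu^{1-\theta}. \]
Call the two intervals $I_k$ and $I_k'$, and the first unit vector $g_k$. Then
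\[ |I_k|_\alpha+|I_k'|_\beta=O(\nu^{\kappa_0-\kappa}),\qquad \|(1-\One_{I_k'})H_\nu g_k\|=O(\nu^{3\kappa-2}), \]
and both tend to zero. Take a rapidly increasing sequence $(k_j)$ and put $A=\bigcup_jI_{k_j}$ and $B=\bigcup_jI_{k_j}'$. Then $|A|_\alpha$ and $|B|_\beta$ are as small as we wish, and $A=B$ if $\alpha=\beta$. Define $f_j$ by \eqref{eq:sep} from $g_{k_j}$ and a normalized spherical harmonic of degree $k_j$. These functions are orthonormal and satisfy \eqref{eq:seq}.
\end{proof}

\begin{remark}
\begin{enumerate}[(1)]
\item Ghobber and Jaming point out that a positive answer by their method would need annihilation constants for $H_{k+d/2-1}$ that are independent of $k$. By \eqref{eq:sep}, condition (i) describes exactly the power weights that guarantee such constants.
\item By \cite{GJ11}, the pair in Corollary \ref{cor:GJ} is weakly annihilating. On the line, weakly but not strongly annihilating pairs of small sets were found by Amit and Olevskii \cite{AO}.
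\item The set $A=\bigcup_{j\ge1}[2^j,2^j+2^{-j/2}]$ has $|A|_{1/3}<\infty$, so $(A_d,A_d)$ is strongly annihilating. But $A_d$ has infinite measure and contains balls $B(x,1/|x|)$ with $|x|$ arbitrarily large. It is therefore covered neither by \cite{AB} nor by the thinness conditions of \cite{SVW,Sam}.
\end{enumerate}
\end{remark}

\section{Beyond compactness}\label{sec:beyond}

By Theorem \ref{thm:compact}, sufficient smallness at infinity forces annihilation, whatever the sets look like in a bounded region. We first show that this persists for thin sets, where compactness may fail.

\begin{definition}
A set $S\subset\RR^d$ is \emph{eventually $\varepsilon$-thin} if there is an $R_0\ge1$ with
\[ |S\cap B(x,1/|x|)|\le\varepsilon\,|B(x,1/|x|)|\qquad\text{for all }|x|\ge R_0 . \]
\end{definition}

\begin{theorem}\label{thm:thin}
For every $d\ge1$ there is an $\varepsilon>0$ such that any two eventually $\varepsilon$-thin subsets $S,\Sigma$ of $\RR^d$ form a strongly annihilating pair.
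\end{theorem}

\begin{proof}
(1) We start from an estimate of the kind used in \cite{SVW}. Let $R_0$ serve for both sets. For $R\ge R_0$ put $S_R=S\cap\{|y|\ge R\}$. By Vitali's covering lemma, $|S_R\cap B(z,1/R)|\le5^d\varepsilon|B(z,2/R)|$ for all $z$. Fix a Schwartz function $\phi$ such that $\phi*h=h$ whenever $h$ has spectrum in $B(0,2)$, and let $\phi_R=R^d\phi(R\,\cdot)$. If $h$ has spectrum in $B(0,2R)$, then $|h|^2\le\|\phi\|_1\,|h|^2*|\phi_R|$. Integration over $S_R$ gives
\begin{equation}\label{eq:thin}
 \|Q_{B(0,2R)}P_{S_R}\|^2\le C_d\,\varepsilon ,
\end{equation}
where $C_d\ge1$ depends only on $d$. We take $\varepsilon=1/(12C_d)$.

(2) Let $g_x(y)=\pi^{-d/4}e^{-|y-x|^2/2}$. For $f\in L^2$ put $F(x,\xi)=\widehat{fg_x}(\xi)$ and $d\mu=|F|^2\,dx\,d\xi$. The measure $\mu$ has total mass $\|f\|^2$. For $|x|\ge2R_0$, split $fg_x$ into its parts on $S_{|x|/2}$, on $S\setminus S_{|x|/2}$ and on $S^c$. By \eqref{eq:thin},
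\[ \int_{|\xi|\le|x|}|F|^2\,d\xi\le\frac14\int_{\RR^d}|F|^2\,d\xi+3e^{-|x|^2/4}\|f\|^2+3\|g_xP_{S^c}f\|^2 . \]
Now $|F(x,\xi)|$ is also the modulus of the inverse Fourier transform of $\hat fg_\xi$ at $x$. So the same bound holds with $(x,f,S)$ and $(\xi,\hat f,\Sigma)$ interchanged.

Let $w\ge0$ be bounded, nondecreasing and zero on $[0,2R_0)$, and put $M=\max\{|x|,|\xi|\}$. Integrate the two bounds against $w(|x|)\,dx$ and $w(|\xi|)\,d\xi$ and add them. After absorbing $\frac12\int w(M)\,d\mu$ we obtain
\begin{equation}\label{eq:weight}
 \int w(M)\,d\mu\le12\|f\|^2\!\int w(|x|)e^{-|x|^2/4}dx+6\|w\|_\infty\big(\|P_{S^c}f\|^2+\|Q_{\Sigma^c}f\|^2\big).
\end{equation}

(3) Suppose \eqref{eq:strong} fails. Then there are unit vectors $f_k$ with $P_{S^c}f_k\to0$ and $Q_{\Sigma^c}f_k\to0$, converging weakly to some $f\in\calN(S,\Sigma)$. Apply \eqref{eq:weight} to $f_k$ with $w=\One_{[R,\infty)}$ and $R$ large. This gives $\int_{M<R}|F_k|^2\ge\frac12$ for large $k$. Since $F_k\to F$ pointwise and boundedly, $f\neq0$.

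Next apply \eqref{eq:weight} to $f$ with $w(t)=\One_{[R,\infty)}(t)\min\{e^{t^2/8},j\}$ and let $j\to\infty$. We get $\int e^{|\xi|^2/8}\,d\mu<\infty$. The $\xi$-marginal of $\mu$ is $|\hat f|^2*g_0^2$, so Jensen's inequality yields $\int e^{|\xi|^2/8}|\hat f|^2\,d\xi<\infty$. Hence $f$ is real analytic. It vanishes a.e.\ on $S^c$, which has positive measure. So $f=0$, a contradiction.
\end{proof}

\begin{remark}
Bounded sets were adjoined to thin sets in \cite[Corollary~3.5 and Remark~3.6]{GJ13}, with $\varepsilon$ depending on their size. Here $\varepsilon$ depends only on $d$. Gaussian localization in phase space has been applied to thin sets in \cite{WW}.
\end{remark}

For general sets, compactness in Theorem \ref{thm:compact} cannot be replaced by $\|P_SQ_\Sigma\|_{ess}<1$.

\begin{theorem}\label{thm:one}
For every $d\ge1$ there are $S,\Sigma\subset\RR^d$ with
\[ \dim\calN(S,\Sigma)=1\qquad\text{and}\qquad\|P_SQ_\Sigma\|_{ess}<1 . \]
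For $d=1$, each of the two sets is obtained from a periodic union of intervals by moving one arbitrarily short interval.
\end{theorem}

\begin{proof}
We have to make $1$ an isolated simple eigenvalue of the positive contraction $Q_\Sigma P_SQ_\Sigma$. This property passes to tensor powers, so let $d=1$.

(1) We use two anticommuting periodic functions of position and momentum, a device familiar from \cite{GKP}. Let $U=\sgn\sin(\pi x)$ and $W=\sgn\sin D$. With $c_k=2/(\pi ik)$, the Fourier series of the square wave gives
\[ Wf=\sum_{k\text{ odd}}c_kf(\cdot+k),\qquad \widehat{Uf}=\sum_{k\text{ odd}}c_k\hat f(\cdot-\pi k), \]
where the symmetric partial sums converge in $L^2$. Hence $UW=-WU$, and clearly $U^2=W^2=1$. These relations show that
\[ f\longmapsto(a,b)=\big(\tfrac12(1-U)f,\ \tfrac12(1-W)f\big) \]
is an isomorphism from $L^2(\RR)$ onto $\ker(1+U)\oplus\ker(1+W)$, with inverse
\begin{equation}\label{eq:ab}
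 f=(1+W)a+(1+U)b .
\end{equation}

(2) Let $n$ be a large odd integer and let $(p,q)\in\RR^2$ be close to $(1,\frac16)$. Define the intervals
\[ I=-\tfrac1n(p-q,p+q),\quad I'=I+n,\qquad J=-\tfrac\pi n(\tfrac12,\tfrac32),\quad J'=J+\pi n, \]
and the sets
\[ S=\big(\{\sin\pi x>0\}\setminus I'\big)\cup I,\qquad \Sigma=\big(\{\sin\xi>0\}\setminus J'\big)\cup J . \]
Note that $\sin\pi x$ is negative on $I$ and positive on $I'$, and likewise for $\sin\xi$ on $J$ and $J'$. So $f\in\calN(S,\Sigma)$ if and only if $a=P_Ia$, $b=Q_Jb$ and
\begin{equation}\label{eq:cond}
 P_{I'}f=P_{I'}(Wa+2b)=0,\qquad Q_{J'}f=Q_{J'}(Ub+2a)=0 .
\end{equation}
Only one term of each series contributes here, and \eqref{eq:cond} becomes
\[ a(x)=i\pi n\,b(x+n)\quad(x\in I),\qquad \hat b(\xi)=-i\pi n\,\hat a(\xi+\pi n)\quad(\xi\in J). \]
Eliminating $b$, we identify $\calN(S,\Sigma)$ with the space of solutions $a\in L^2(I)$ of
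\[ a(x)=\frac{\pi n^2}2\int_I\int_Je^{in\xi}\,e^{-i\pi ny}\,e^{i\xi(x-y)}\,d\xi\;a(y)\,dy . \]
Substitute $x=-(p+q\sigma)/n$, $y=-(p+q\tau)/n$ and $\xi=-\pi\eta/n$, and put $h=n^{-2}$. The solution space becomes $\ker(1-K)$, where $K=K(p,q,h)$ is the operator on $L^2(-1,1)$ with kernel
\[ \frac{\pi^2q}2\,e^{i\pi(p+q\tau)}\int_{1/2}^{3/2}e^{-i\pi\eta}\,e^{i\pi hq\eta(\sigma-\tau)}\,d\eta . \]

(3) The compact operator $K$ depends smoothly on $(p,q,h)\in\RR^3$. For $h=0$ it has rank one and trace $-2e^{i\pi p}\sin\pi q$. So $1$ is an algebraically simple eigenvalue of $K(1,\frac16,0)$. It continues to a smooth simple eigenvalue $\Lambda(p,q,h)$ with $\Lambda(p,q,0)=-2e^{i\pi p}\sin\pi q$. At $(1,\frac16,0)$ the derivatives $\partial_p\Lambda=i\pi$ and $\partial_q\Lambda=\sqrt3\,\pi$ are linearly independent over $\RR$. By the implicit function theorem, for every large odd $n$ there is $(p,q)$ near $(1,\frac16)$ with $\Lambda(p,q,n^{-2})=1$. For this choice, $\dim\calN(S,\Sigma)=1$.

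(4) Suppose $1\in\sigma_{ess}(Q_\Sigma P_SQ_\Sigma)$. Then there are unit vectors $f_k$ tending weakly to zero with $P_{S^c}f_k\to0$ and $Q_{\Sigma^c}f_k\to0$. The corresponding $a_k,b_k$ tend weakly to zero, and
\[ a_k-P_Ia_k\to0,\qquad b_k-Q_Jb_k\to0,\qquad P_{I'}(Wa_k+2b_k)\to0 \]
in norm. Since $P_{I'}Q_J$ is compact, $\frac2{\pi n}\|P_Ia_k\|=\|P_{I'}WP_Ia_k\|\to0$. Thus $a_k\to0$, and in the same way $b_k\to0$. By \eqref{eq:ab} this contradicts $\|f_k\|=1$.
\end{proof}

\section{Discrete spectrum}\label{sec:spec}

Let $d\ge2$ and let $G,V:(0,\infty)\to[0,\infty)$ be measurable. We consider the form sum $H=G(|D|)+V(|x|)$, acting in the closure of its form domain. We use the following criterion of Lenz, Stollmann and Wingert \cite[Theorem~2.1 and Corollary~2.3]{LSW}. Let $H_0\ge0$ be selfadjoint and $V\ge0$. If $\One_{\{V\le n\}}\One_I(H_0)$ is compact for all $n\in\NN$ and all bounded intervals $I$, then $\sigma_{ess}(H_0+V)=\emptyset$.

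\begin{corollary}
Let $\alpha,\beta\ge0$ and consider $G,V$ with
\[ |\{V\le n\}|_\alpha<\infty\quad\text{and}\quad|\{G\le n\}|_\beta<\infty\qquad\text{for all }n\in\NN. \]
\begin{enumerate}[(a)]
\item If $\frac1{1+\alpha}+\frac1{1+\beta}\le\frac32$, then $\sigma_{ess}(H)=\emptyset$ and $H\ge c$ for some $c>0$.
\item Otherwise there are such $G,V$ with $0\in\sigma_{ess}(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By part (ii) of Theorem \ref{thm:radial}, the criterion applies with $H_0=G(|D|)$. Let $S=\{V\le1\}_d$ and $\Sigma=\{G\le1\}_d$. Then $H\ge P_{S^c}+Q_{\Sigma^c}$ as forms, and part (iii) gives the lower bound.

(b) Take $A$, $B$ and $(f_j)$ from \eqref{eq:seq}. There are $\rho_n\uparrow\infty$ such that $B^n=B\cup(0,\rho_n)$ satisfies
\[ e_{n,j}:=\int_{|\xi|\notin B^n}|\hat f_j|^2\,d\xi\le2^{-n}\qquad\text{for all }j . \]
Indeed, for fixed $n$ all but finitely many $j$ are covered by \eqref{eq:seq}, and the others by taking $\rho_n$ large. Put $G=\sum_{n\ge1}(1-\One_{B^n})$ and $V(r)=r(1-\One_A(r))$. These functions satisfy the assumption, since $\{G\le n\}\subset B^{n+1}$ and $\{V\le n\}\subset A\cup(0,n]$. The form of $H$ at $f_j$ equals $\sum_ne_{n,j}$, which tends to zero by dominated convergence. As the $f_j$ are orthonormal, $0\in\sigma_{ess}(H)$.
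\end{proof}

\end{document}
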